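# Kerr cat states from the Jaynes-Cummings model with any even number of photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the resonant $k$-photon Jaynes-Cummings model turns a coherent field of large mean photon number $N$ into a pure superposition of two Kerr states. For every even $k\ge4$ this happens recurrently, for any initial atomic state, and we find the exact leading term of the remaining entanglement. For odd $k$ the field is mixed after an initial transient, at all times up to any power of $N$. For $k=6,10,\dots$ an ordinary two-component cat also appears, at a time independent of $N$. For $k=4$ we find all disentangling times up to any power of $N$, among them new Kerr cats of optimal purity.

## 1 Introduction

A two-level atom coupled to one cavity mode, as described by the Jaynes-Cummings model (JCM) [1,2], can turn a coherent field into a Schrödinger cat state without any measurement. In the multiphoton version [2,3] each atomic transition exchanges $k$ photons, and the Hamiltonian is ($\hbar=1$)

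$$H=\omega_c a^\dagger a+\tfrac12\omega_0\sigma_3+g(a^{\dagger k}\sigma_-+a^k\sigma_+).\tag{1.1}$$

For $k=1$, Gea-Banacloche [4] showed that at half the revival time the atom reaches a pure state independent of its preparation, while the field becomes a cat. The case $k=2$ was treated in [5]. For $k=4$ and an excited atom, Fu and Solomon [6] found that at times close to $gt=\pi/4$ the field is approximately a superposition of two Kerr states [7], which they called a Kerr cat. Their derivation has no error estimate and does not decide which other times, atomic states or values of $k$ give such states. El-Orany and Obada [8] studied the purity numerically for $k\le4$ with other initial fields. Recently Azuma, Munro and Nemoto [9] proposed a circuit for two-photon cats, and found numerically that for $k=1,3,4$ the phase distribution spreads.

Here we treat all $k$, with controlled errors. We reduce the entropy to three exponential sums (Sec. 2) and estimate them (Sec. 3). Kerr cats turn out to recur for every even $k\ge4$ and for no odd $k$ (Sec. 4). We then obtain their residual entanglement, which depends on $k$ modulo 4 (Sec. 5). For $k=4$ we find all pure states of the field and show that the cats of [6] are not the purest (Sec. 6). Finally we describe the Q-function (Sec. 7).

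The branch decomposition of Sec. 2 follows [4], and the finite Fourier expansions are those of the theory of fractional revivals [10]. Exponential-sum methods were applied to the one-photon inversion in [11].

## 2 Large photon number approximation

We take $\omega_0=k\omega_c$, use the interaction picture and put $\tau=gt\ge0$. The initial state is $|\alpha\rangle\otimes(c_e|e\rangle+c_g|g\rangle)$. Since $a^\dagger a+k|e\rangle\langle e|$ is conserved, the phase of $\alpha$ can be absorbed into $c_e$, so we take $\alpha=\sqrt N$. Write

$$C_n=e^{-N/2}\frac{N^{n/2}}{\sqrt{n!}},\quad \Omega_n=\sqrt{(n+1)\cdots(n+k)},\quad \theta_n=\tau\Omega_n,\quad D_n=\Omega_n-\Omega_{n-k},$$

with $C_n=\Omega_n=0$ for $n<0$. The exact wave function $\Psi$ has the following amplitudes on $|n,e\rangle$ and $|n,g\rangle$:

$$\begin{aligned}\psi^e_n&=c_eC_n\cos\theta_n-ic_gC_{n+k}\sin\theta_n,\\ \psi^g_n&=c_gC_n\cos\theta_{n-k}-ic_eC_{n-k}\sin\theta_{n-k}.\end{aligned}\tag{2.1}$$

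All limits are taken as $N\to\infty$ with $k,c_e,c_g$ fixed. The time may depend on $N$, and we call it *polynomial* if $\tau\le N^A$ for some fixed $A$. We pass to subsequences freely. The symbol $\asymp$ means that a ratio lies between two positive constants.

For a sequence $f_n$ put $\langle f\rangle=\sum C_n^2f_n$ and $\|f\|^2=\langle|f|^2\rangle$. The variable $x=(n-N)/\sqrt N$ has mean 0, variance 1 and bounded moments, and it tends to a standard Gaussian. The weight outside $[N/2,2N]$ is exponentially small. The weights $C_n^2$ have total variation $O(N^{-1/2})$, so a fixed shift of $n$ changes the average of a bounded sequence by $O(N^{-1/2})$.

Let $c_\pm=(c_e\pm c_g)/\sqrt2$. Replacing $C_{n\pm k}$ by $C_n$ in (2.1) gives

$$\Phi=\sum_\pm c_\pm\sum_n C_ne^{\mp i\theta_n}|n\rangle\otimes\frac{|e\rangle\pm e^{\pm i\tau D_n}|g\rangle}{\sqrt2}.\tag{2.2}$$

We have $\sum_n(C_n-C_{n-1})^2=\|1-\sqrt{n/N}\|^2\le\|1-n/N\|^2=1/N$. Therefore, at all times,

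$$\|\Psi-\Phi\|\le k/\sqrt N.\tag{2.3}$$

Now define

$$X=\langle e^{2i\theta_n}\rangle,\qquad Y=\langle e^{i(\theta_n+\theta_{n-k})}\rangle,\qquad Z=\langle e^{i\tau D_n}\rangle,$$

and put $w=|c_+|^2-|c_-|^2$, $v=2c_+^*c_-$, so that $w^2+|v|^2=1$. Tracing out the field in (2.2) gives the atomic Bloch vector

$$\mathbf R=\big(w\,\mathrm{Re}\,Z,\ \mathrm{Im}(Z-vY),\ \mathrm{Re}(vX)\big)+O(N^{-1/2}).\tag{2.4}$$

The atom and the field both have smaller Schmidt weight $\lambda=(1-|\mathbf R|)/2$ and entropy $S=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda)$.

Introduce the field and atomic states

$$|K_\pm\rangle=\sum_nC_ne^{\mp i\theta_n}|n\rangle,\qquad |A_s\rangle=\frac{|e\rangle+is|g\rangle}{\sqrt2}\quad(s=\pm1),$$

and note that $\langle K_+|K_-\rangle=X$. If $|Z|\to1$, then $\|e^{i\tau D}-Z\|\to0$ and (2.2) becomes a sum of two product states. The determinant of the atomic density matrix is then

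$$\lambda(1-\lambda)=|c_+c_-|^2(1-|X|^2)(\mathrm{Re}\,Z)^2+o(1).\tag{2.5}$$

Equations (2.2) and (2.3), with $|c_+|+|c_-|\le\sqrt2$, also give

$$\big\|\Psi-(c_+|K_+\rangle+c_-|K_-\rangle)\otimes|A_s\rangle\big\|\le k/\sqrt N+\|e^{i\tau D}-is\|.\tag{2.6}$$

We call $\tau$ a **cat time** if $S\to0$ for every initial atomic state and $\langle K_+|K_-\rangle\to0$. *The cat times are exactly those with $|\mathrm{Im}\,Z|\to1$.*

For necessity, take $c_-=0$ in (2.4) to get $|Z|\to1$, and then use (2.5). For sufficiency, let $Z\to is$. Then $\|e^{i\tau D}-is\|\to0$, so $S\to0$ by (2.6). Moreover $e^{2i\theta_{n-k}}+e^{2i\theta_n}\to0$ and $C_{n-k}^2/C_n^2\to1$ in mean square. The shift $n\to n-k$ therefore reverses the sign of $\langle x^le^{2i\theta_n}\rangle$ up to $o(1)$, so

$$\langle x^le^{2i\theta_n}\rangle\to0\qquad(l=0,1,2,\dots).\tag{2.7}$$

The case $l=0$ is $X\to0$. At a cat time, (2.6) shows that the initial atomic state has been transferred to the field.

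For even $k=2m$ the Rabi frequency is nearly a polynomial. Put $y=2n+k+1$ and

$$W(t)=\prod_{l=1}^m[1-(2l-1)^2t],\qquad \sqrt{W(t)}=\sum_ip_it^i .$$

Then $\Omega_n=(y/2)^m\sqrt{W(y^{-2})}$, and hence

$$\Omega_n=P(n)+O(1/n),\qquad P(n)=2^{-m}\sum_{2i\le m}p_iy^{m-2i}.\tag{2.8}$$

The polynomial $\Delta(n)=P(n)-P(n-k)$ has degree $m-1$ and rational coefficients, and $D_n=\Delta(n)+O(n^{-2})$. At bounded times,

$$|K_\pm\rangle=e^{\mp i\tau P(a^\dagger a)}|\alpha\rangle+O(1/N).\tag{2.9}$$

These are Kerr states of order $m$. For $k=4$ they are the usual Kerr states.

## 3 Averages over the photon number distribution

We need three estimates. In them $n$ is also treated as a real variable, and $|\omega|_{2\pi}$ is the distance from $\omega$ to $2\pi\mathbb Z$.

**(A)** *Fix $L\ge2$. Let $f$ be real, with $|f^{(l)}|\asymp\Lambda N^{1-l}$ on $[N/2,2N]$ for $2\le l\le L$. If $\Lambda\to\infty$ and $\Lambda N^{1-L}\to0$, then $\langle e^{if(n)+i\omega n}\rangle\to0$ uniformly in $\omega$.*

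We use van der Corput's theorem ([12], Theorems 5.9, 5.11, 5.13). If $F$ is real and $|F^{(l)}|\asymp\eta$ on an interval of length $M\ge1$, where $l\ge2$, then with $J=2^{l-1}$ the sum over that interval obeys

$$\sum e^{iF(n)}=O\big(M\eta^{1/(2J-2)}+M^{1-2/J}\eta^{-1/(2J-2)}\big).\tag{3.1}$$

Choose the least $l\in[2,L]$ with $\Lambda N^{1-l}\le N^{-1/4}$, or $l=L$ if there is none, and put $\eta=\Lambda N^{1-l}$. Then $\eta\to0$. If $l=2$, we have $N\eta=\Lambda\to\infty$. If $l\ge3$, we have $\eta>N^{-5/4}$ and $2-2/J\ge3/2$. In both cases $N^{2-2/J}\eta\to\infty$.

So (3.1) is $o(\sqrt N)$ on every subinterval of $|x|\le B$, for fixed $B$. By partial summation this range contributes $o(1)$ to the average. The rest contributes at most $B^{-2}$, and $B$ is arbitrary.

**(B)** *Let $f(n)=f_0+\omega(n-N)+bx^2/2+o(1)$ uniformly for bounded $x$, with $b$ bounded. Then*

$$|\langle e^{if}\rangle|=\Gamma(\omega,b)+o(1),\qquad \Gamma(\omega,b)=(1+b^2)^{-1/4}\exp\left[-\frac{N|\omega|_{2\pi}^2}{2(1+b^2)}\right].\tag{3.2}$$

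Reducing $\omega$ modulo $2\pi$ changes only a constant phase. If $\sqrt N|\omega|_{2\pi}$ is bounded, (3.2) follows from the central limit theorem and a Gaussian integral. If it diverges, we sum by parts. The sequence $C_n^2e^{ibx^2/2}$ has total variation $O(N^{-1/2})$, so the average is $O(N^{-1/2}/|\omega|_{2\pi})+o(1)\to0$.

**(C)** *Let $T$ be a fixed rational polynomial of degree $d\ge1$. Let $G_T>0$ generate the additive group spanned by the numbers $T(n+1)-T(n)$. Then $|\langle e^{i\tau T}\rangle|\to1$ if and only if*

$$\tau=2\pi j/G_T+\delta,\qquad j\in\mathbb Z,\qquad\delta=o(N^{1/2-d}).\tag{3.3}$$

If (3.3) holds, then $e^{2\pi ijT(n)/G_T}$ is constant and $\|\delta(T(n)-T(N))\|\to0$. This proves sufficiency.

Conversely, suppose $|\langle e^{i\tau T}\rangle|\to1$. Then $e^{i\tau T(n)}$ and its shifts by $1,\dots,d$ approach a common constant in mean square. Taking $d$-th differences gives $e^{i\tau T_d}\to1$, where the constant $T_d\neq0$ is the $d$-th difference of $T$. So $\tau=\tau_0+\delta$ with $\tau_0\in2\pi\mathbb Z/T_d$ and $\delta\to0$.

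Let $M$ be a common denominator of the coefficients of $T/T_d$. The sequence $e^{i\tau_0T(n)}$ has period $M$ and is one of finitely many. Along a subsequence it is fixed and equals $\sum_{\nu=0}^{M-1}a_\nu e^{2\pi i\nu n/M}$, with $|a_\nu|\le1$.

Put $\Lambda=|\delta|N^{d-1}$. If $\Lambda\to\infty$, then $d\ge2$ and (A) with $L=d$ makes the average vanish. Hence $\Lambda$ is bounded, and (B) applies with $\omega=\delta T'(N)$ and $b=\delta NT''(N)$. At most one of the frequencies $\omega+2\pi\nu/M$ is close to $2\pi\mathbb Z$, so for that $\nu$

$$|\langle e^{i\tau T}\rangle|\le|a_\nu|\,\Gamma(\omega+2\pi\nu/M,b)+o(1).$$

This forces $b\to0$. For $d\ge2$ we have $|b|\asymp\Lambda$, and for $d=1$ we have $\Lambda=|\delta|$, so $\Lambda\to0$ in either case. Since $|\omega|\asymp\Lambda$, we must have $\nu=0$, $|a_0|=1$ and $\sqrt N\Lambda\to0$. A periodic sequence of phases whose mean has modulus one is constant. Thus $\tau_0G_T\in2\pi\mathbb Z$, which proves (3.3).

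## 4 Pure states of the field for even and odd $k$

Let $k\ge4$ be even, and put $G=G_\Delta$, $\tau_j=2\pi j/G$ and $\chi_j=\tau_j\Delta(0)$. *The bounded cat times are exactly*

$$\tau=\tau_j+\frac{\varphi}{\Delta(N)},\qquad \varphi=o(\sqrt N),\qquad \cos(\chi_j+\varphi)\to0.\tag{4.1}$$

*At these times the field is the Kerr cat*

$$c_+e^{-i\tau P(a^\dagger a)}|\alpha\rangle+c_-e^{i\tau P(a^\dagger a)}|\alpha\rangle,\tag{4.2}$$

*and the atom is in $|A_s\rangle$ with $s=\lim\sin(\chi_j+\varphi)$. If $\varphi$ is bounded and $\cos(\chi_j+\varphi)=0$, the error in norm is $O(N^{-1/2})$.*

Indeed, $Z=\langle e^{i\tau\Delta}\rangle+o(1)$. By (C) with $d=m-1$, $|Z|\to1$ holds exactly when the first two conditions of (4.1) hold. In that case, on $[N/2,2N]$,

$$\tau D_n\equiv\chi_j+\varphi+\frac{(m-1)\varphi}{\sqrt N}\,x+O\!\left(\frac{|\varphi|(1+x^2)}N+\frac1{N^2}\right)\pmod{2\pi}.\tag{4.3}$$

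So $Z=e^{i(\chi_j+\varphi)}+o(1)$, which gives the third condition. The state and the error follow from (2.6), (2.9) and (4.3).

The first three cases are as follows.

| $k$ | $P(n)$ | $\Delta(n)$ | $G$ | $\tau_j$ |
|---|---|---|---|---|
| 4 | $n^2+5n+5$ | $8n+4$ | 8 | $j\pi/4$ |
| 6 | $(2y^3-35y)/16$ | $18n(n+1)+129/4$ | 36 | $j\pi/18$ |
| 8 | $z^2-10z+4$, with $z=(n+4)(n+5)$ | $16(2n+1)(n^2+n+11)$ | 32 | $j\pi/16$ |

For odd $k$ there is no such recurrence. *Let $k$ be odd, $\tau$ polynomial and the initial atomic state arbitrary. Then*

$$S\to0\ \Longrightarrow\ \tau=o(N^{(3-k)/2}),\qquad\qquad \tau N^{k/2-2}\to\infty\ \Longrightarrow\ S\to\ln2.\tag{4.4}$$

To see this, use the convergent expansions $\Omega_n=n^{k/2}(1+\cdots)$ and $D_n=\frac12k^2n^{k/2-1}(1+\cdots)$ in powers of $1/n$. The exponents are not integers, so no derivative loses its leading term. The phase of $Z$ satisfies the derivative conditions of (A) with $\Lambda=\tau N^{k/2-2}$, and the phases of $X$ and $Y$ satisfy them with $N\Lambda$. Because $\tau$ is polynomial, a fixed $L$ suffices. If $\Lambda\to\infty$, all three sums vanish and (2.4) gives $S\to\ln2$.

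Now let $\Lambda$ be bounded, with $\sqrt N\Lambda$ bounded away from zero. Then $N\Lambda\to\infty$, so $X,Y\to0$ and $|\mathbf R|\le|Z|+o(1)$. Estimate (B) applies to $Z$ with $|\omega|\asymp|b|\asymp\Lambda$. For $|Z|\to1$ we would need $b\to0$ and $\sqrt N|\omega|_{2\pi}\to0$, which together give $\sqrt N\Lambda\to0$. This is excluded, so $S$ stays away from zero and (4.4) follows.

For $k=1$ the transient $\tau=o(N)$ contains the half-revival time of [4]. For odd $k\ge3$ it shrinks to $\tau=0$.

## 5 Residual entropy

Assume that $c_+c_-\ne0$, which includes the excited and the ground state. Suppose that

$$\tau D_n\equiv s\pi/2+q(x)+o(\epsilon)\pmod{2\pi}\tag{5.1}$$

in mean square. Here $q$ is a real polynomial of degree at most two, and $\epsilon^2=1/N+\|q\|^2\to0$. *Then*

$$\lambda\sim\frac{k^2}{16N}+\frac14\mathrm{Var}\,q+|c_+c_-|^2\langle q\rangle^2 .\tag{5.2}$$

We return to the exact amplitudes (2.1). In mean square, $C_{n\pm k}/C_n=1\mp\kappa+O(1/N)$ with $\kappa=kx/(2\sqrt N)$. The coefficients of $q$ are $O(\epsilon)$. By (5.1),

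$$e^{\mp i\theta_{n-k}}=\pm is(1\pm iq)e^{\mp i\theta_n}+o(\epsilon),\qquad \kappa\sin\theta_{n-k}=-s\kappa\cos\theta_n+o(\epsilon).$$

For the initial atomic state $(|e\rangle\pm|g\rangle)/\sqrt2$ this gives, up to vectors of norm $o(\epsilon)$,

$$\sqrt2\,\psi_n^e=C_n[e^{\mp i\theta_n}\pm i\kappa\sin\theta_n],\qquad \sqrt2\,\psi_n^g=isC_n[(1\pm iq)e^{\mp i\theta_n}+\kappa\cos\theta_n].$$

For a general atomic state write $\Psi=|F\rangle\otimes|A_s\rangle+|B\rangle\otimes|A_{-s}\rangle$. The amplitudes of $|B\rangle$ are $(\psi_n^e+is\psi_n^g)/\sqrt2$, so

$$|B\rangle=-\frac12\sum_\pm c_\pm\sum_nC_n(\kappa\pm iq)e^{\mp i\theta_n}|n\rangle+o(\epsilon),$$

while $|F\rangle=c_+|K_+\rangle+c_-|K_-\rangle+o(1)$. By (2.7), the cross terms between the two branches do not contribute to leading order. Hence

$$\langle B|B\rangle=\tfrac14\langle\kappa^2+q^2\rangle+o(\epsilon^2),\qquad\langle F|B\rangle=-\tfrac i2w\langle q\rangle+o(\epsilon).$$

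We now use $\lambda(1-\lambda)=\langle F|F\rangle\langle B|B\rangle-|\langle F|B\rangle|^2$, together with $\langle\kappa^2\rangle=k^2/4N$ and $1-w^2=4|c_+c_-|^2$. This gives the right side of (5.2) with error $o(\epsilon^2)$. That right side is $\asymp\epsilon^2$, so (5.2) follows.

Equation (4.3) has the form (5.1). Thus *at every bounded cat time, for even $k\ge4$,*

$$\lambda\sim\frac{k^2+(k-2)^2\varphi^2}{16N}+|c_+c_-|^2\,\big|\chi_j+\varphi-s\pi/2\big|_{2\pi}^2 ,\tag{5.3}$$

and $S\sim\lambda\ln(1/\lambda)$. *The least possible limit of $N\lambda$ over these times is*

$$\frac{k^2}{16}+\frac{\pi^2(k-2)^2}{64}\quad(k\equiv0\bmod4),\qquad\qquad\frac{k^2}{16}\quad(k\equiv2\bmod4).\tag{5.4}$$

When $m$ is even, $P$ is even in $y$, and so $\Delta(-1)=-\Delta(0)$. Then $2\Delta(0)\in G\mathbb Z$ and $\chi_j\in\pi\mathbb Z$. By (4.1), $\varphi$ must approach the odd multiples of $\pi/2$, and $\varphi=\pm\pi/2$ gives the first value in (5.4).

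When $m$ is odd we show that $\varphi=0$ can occur. Write $W=1+tW_1(t)$. The polynomial $W_1$ has integer coefficients, and $W_1(0)=-\sum_l(2l-1)^2$ is odd. The binomial coefficient $\binom{1/2}{l}$ is an odd integer divided by $2^{e_l}$, where $2^{e_l}$ is the largest power of 2 dividing $2^ll!$. The $e_l$ increase strictly. Expanding $(1+tW_1)^{1/2}$ therefore shows that $2^{e_i}p_i$ is an odd integer.

Put $I=(m-1)/2$. Then $2^{m+e_I}P$ is an odd polynomial in $y$ with integer coefficients, and only the coefficient of $y$ itself is odd. Since $y$ is odd, every odd power of $y$ is congruent to $y$ modulo 8. Hence $2^{m+e_I}P\equiv\sigma y\pmod{16}$ for a fixed odd $\sigma$. At the time $\tau_*=2^{m+e_I-3}\pi$ we obtain

$$\tau_*P(n)\equiv\sigma\pi y/8,\qquad\tau_*\Delta(n)\equiv\sigma m\pi/2\pmod{2\pi}.\tag{5.5}$$

So $\tau_*$ is a cat time with $\varphi=0$, which gives the second value in (5.4).

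Equation (5.5) also identifies the state. *For every $k\equiv2\bmod4$, at the time $\tau_*$, which does not depend on $N$, the field is a superposition of the two coherent states $|\alpha e^{\mp i\sigma\pi/4}\rangle$, up to an error $O(N^{-1/2})$.* For $k=2$ this is the known cat at $\tau=\pi/4$ [5,8].

For $k=6$ we have $\tau_*=2\pi$, and there is an earlier such time. At $\tau=2\pi/3$ the congruence $y^3\equiv y\pmod{24}$ gives $\tau P\equiv-11\pi y/8$ and $\tau\Delta\equiv-\pi/2$. The field is then a cat of $|\alpha e^{\pm3\pi i/4}\rangle$. When $4$ divides $k$, no cat time is independent of $N$, because $\varphi$ cannot vanish.

## 6 The four-photon model

Let $k=4$ and $u_n=n^2+5n+5$, so that $\Omega_n^2=u_n^2-1$. Denote the Kerr states by $|\alpha,\gamma\rangle=e^{i\gamma a^\dagger a(a^\dagger a-1)/2}|\alpha\rangle$. Take

$$\tau=\frac{j\pi}4+\frac{r\pi}{16N+8},\qquad r\ \text{odd},\qquad s=(-1)^j\sin\frac{r\pi}2 .\tag{6.1}$$

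*For every $N>0$ and every initial atomic state,*

$$\Big\|\Psi-\sum_\pm c_\pm e^{\mp5i\tau}|\alpha e^{\mp6i\tau},\mp2\tau\rangle\otimes|A_s\rangle\Big\|\le\frac{4+\pi|r|/2}{\sqrt N}+\frac{29\tau}{N^2}.\tag{6.2}$$

To prove this, put $V_n=\Omega_n-u_n$ and $\Pi_n=(n+1)\cdots(n+4)$. For $n\ge-4$ we have $|V_n|\le1/|u_n|$. For $n\geq0$ we have $u_n^2\ge\Pi_n$ and $840u_{n-4}^2\ge\Pi_n$. The latter is checked directly for $n\le3$, and follows from $u_n/u_{n-4}\le41/5$ for $n\ge4$. Since $\langle1/\Pi\rangle\le N^{-4}$, replacing $\Omega$ by $u$ in (2.2) costs at most $\tau\langle V_n^2+V_{n-4}^2\rangle^{1/2}\le29\tau/N^2$.

After this replacement, $e^{i\tau D_n}$ becomes $is\,e^{ir\pi(n-N)/(2N+1)}$. This is within $\pi|r|/(2\sqrt N)$ of $is$ in mean square, and the argument for (2.6) gives (6.2).

The Kerr cats of [6] are the case $j=1$, $c_g=0$. Note that the atomic state alternates with $r$. For fixed $j$ and $r$, (5.3) gives

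$$\lambda\sim\frac{1+\pi^2r^2/16}{N}.\tag{6.3}$$

We next ask whether a particular initial atomic state could disentangle at other times. Put

$$\beta=\tau\Omega''(N),\qquad b=\tau N\Omega'''(N)\sim12\tau/N^4,\qquad\Gamma_h=\Gamma(h\beta,hb),$$

where we used $\Omega=u-1/(2u)+\cdots$. *At all polynomial times and for every initial atomic state,*

$$|Z|=\Gamma_4+o(1),\qquad|\mathbf R|^2\le\max\{\Gamma_4^2,\,2/3\}+o(1).\tag{6.4}$$

Consider any fixed combination $f(n)=\sum_iz_i\theta_{n+i}$ with $\sum z_i=0$ and $\sum iz_i=h\ne0$. Then $f'(N)=h\beta+O(b/N)$, $Nf''(N)\sim hb$, and $|f^{(l)}|\asymp bN^{1-l}$ for $l\ge2$. We use (A) if $b\to\infty$ and (B) if $b$ is bounded. In both cases $|\langle e^{if}\rangle|=\Gamma_h+o(1)$. The choice $f=\theta_n-\theta_{n-4}$ gives the first part of (6.4).

To bound $X$ and $Y$, average the summand over $\ell$ consecutive shifts of $n$ and apply the Cauchy-Schwarz inequality. For fixed $\ell$ this gives

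$$|X|^2,\ |Y|^2\le\frac1{\ell^2}\sum_{i,i'=1}^{\ell}\Gamma_{2(i-i')}+o(1).\tag{6.5}$$

Pass to a subsequence on which $b\to b_\infty$ and $\sqrt N|2h\beta|_{2\pi}\to t_h$ for every integer $h$, with limits in $[0,\infty]$. The $h$ with finite $t_h$ form a subgroup $h_0\mathbb Z$, with $h_0\ge0$. If $h_0\geq1$, then $t_{lh_0}=|l|\,t_{h_0}$. There are three cases.

1. Suppose $b_\infty>0$, or $h_0=0$, or $t_{h_0}>0$. Then $\lim_N\Gamma_{2h}$ tends to zero as $|h|\to\infty$. Letting $\ell\to\infty$ in (6.5) gives $X,Y\to0$, so $|\mathbf R|\le|Z|+o(1)$.
2. Suppose $b_\infty=t_{h_0}=0$ and $h_0=1$ or $2$. Then $\Gamma_4\to1$ and there is nothing to prove.
3. Suppose $b_\infty=t_{h_0}=0$ and $h_0\ge3$. Then $Z\to0$, and (6.5) gives $\limsup|X|^2\le1/h_0$, and the same for $Y$. By (2.4), $\limsup|\mathbf R|^2\le2/3$.

This proves (6.4). Combining it with (2.5) gives the complete answer. *At polynomial times, $S\to0$ if and only if*

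$$\tau=o(N^4),\qquad|4\beta|_{2\pi}=o(N^{-1/2}),\qquad c_+c_-\sqrt{1-|X|^2}\ \mathrm{Re}\,Z\to0.\tag{6.6}$$

If $\tau/N^4\to\infty$, case 1 applies with $Z\to0$, and $S\to\ln2$.

At bounded times $4\beta=8\tau+O(N^{-4})$. Also, by (C) with $T=2u$, $|X|\to1$ exactly when $\tau=j\pi/2+o(N^{-3/2})$. So for $c_+c_-\neq0$ the only pure fields at bounded times are:

- a single Kerr or coherent state, at $\tau=j\pi/2+o(N^{-3/2})$;
- a Kerr cat, at $\tau=j\pi/4+r\pi/16N+o(1/N)$, with $r$ odd and $r=o(\sqrt N)$.

At bounded times a fixed distance from all multiples of $\pi/4$, (6.4) gives $\liminf\lambda\ge(1-\sqrt{2/3})/2>0.09$.

The long times allowed by (6.6) contain purer cats than (6.3). *For $c_+c_-\ne0$, every polynomial cat time satisfies $\liminf N\lambda\ge1$, and $N\lambda\to1$ is attained at a time $\tau\approx\pi N^3/32$.*

For the lower bound, expand $\tau D_n$ to second order about $n=N$ and reduce the linear coefficient modulo $2\pi$. By (6.6), the coefficients of $x$ and $x^2$ tend to zero, and the remainder is $O(b|x|^3/\sqrt N)$. The constant term tends to $s\pi/2$ because $Z\to is$. So (5.1) holds, and (5.2) gives the bound.

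To attain it, choose an odd $j=N^3/8+O(1)$ and put $\tau=j\pi/4+\delta$. Then $\theta_n=j\pi u_n/4+f(n)$, where $f=\delta u+\tau V$. Fix $\delta$ by the linear equation $f(N)-f(N-4)=\pi/2$. Since $V=-\frac12n^{-2}+O(n^{-3})$, with a termwise differentiable expansion, we get $\delta=3\pi/64N+O(N^{-2})$. It follows that

$$f'(N)=\frac\pi8+O(N^{-1}),\qquad f''(N)=2\delta-\frac{3\tau}{N^4}+O(N^{-2})=O(N^{-2}),\tag{6.7}$$

and $f'''=O(N^{-2})$ on $[N/2,2N]$. Therefore $\tau D_n\equiv j\pi+\pi/2+O((1+x^2)/N)$. This is (5.1) with $q=0$, so $N\lambda\to1$.

The improvement over the best cat of [6] is a factor $1+\pi^2/16\approx1.62$. It comes from the term $-1/2u$ in the Rabi frequency, which cancels the curvature produced by the offset $\delta$.

## 7 The Q-function

Consider a cat time (4.1) at which $\varphi$ converges. Since $\tau_j\Delta(n)\equiv\chi_j$, the sequence $e^{-i\tau_jP(n)+i\chi_jn/k}$ has period $k$. Write it as $\sum_{l=0}^{k-1}a_le^{-2\pi iln/k}$, where $\sum|a_l|^2=1$. The remaining phase is

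$$\frac{\varphi P(n)}{\Delta(N)}=\mathrm{const}+\frac{\varphi}{k}\,n+\frac{\xi x^2}2+o(1),\qquad\xi=\frac{(k-2)\varphi}{2k}.$$

Let $\mathcal D$ be the displacement operator. Conjugation by $\mathcal D(\alpha)$ takes $x$ to $a+a^\dagger+a^\dagger a/\sqrt N$. This converges to $a+a^\dagger$ on finite combinations of number states, which form a core. Bounded continuous functions of these operators therefore converge strongly ([13], Theorems VIII.20 and VIII.25). Up to a phase,

$$|K_+\rangle=\sum_{l=0}^{k-1}a_l\,e^{-i\vartheta_la^\dagger a}\,\mathcal D(\alpha)\,e^{-i\xi(a+a^\dagger)^2/2}|0\rangle+o(1),\qquad\vartheta_l=\frac{\chi_j+\varphi+2\pi l}k.\tag{7.1}$$

The state $|K_-\rangle$ is the complex conjugate of $|K_+\rangle$ in the number basis.

By (4.1), the angles $\pm\vartheta_l$ tend to the odd multiples of $\pi/2k$. So the Q-function of the cat consists of Gaussian peaks at vertices of a regular $2k$-gon of radius $\sqrt N$, with weights $|c_\pm a_l|^2$. The two Kerr states occupy alternate vertices. Each peak is a squeezed state, and it is coherent only if $\xi=0$.

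For $k=4$ the periodic sequence is, up to a shift and a phase, $(1,\zeta,(-1)^j,\zeta)$ with $\zeta=e^{-i\pi j/4}$. Its Fourier coefficients show that each branch has four equal peaks for odd $j$, two for $j\equiv2\bmod4$, and one for $j\equiv0\bmod4$. This accounts for the eight components seen numerically in [6], and shows that they are squeezed, with $\xi=r\pi/8$. At the optimal time of Sec. 6, equation (6.7) gives the same expansion with $\xi=0$. For an initially excited atom, the field is then an equally weighted superposition of eight coherent states.

## 8 Conclusions

We have shown that recurrent Kerr cats are governed by the parity of $k$. For even $k\geq4$ the Rabi frequency is asymptotically a rational polynomial, and at the times (4.1) any atomic state is transferred to a superposition of two Kerr states. For odd $k$ the atom and field do not disentangle after the initial transient, up to any polynomial time. The residual entanglement is given by (5.3), and for $k\equiv2\bmod4$ its minimum is reached by an ordinary Schrödinger cat.

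For $k=4$ the classification covers each initial atomic state and all polynomial times. For even $k\ge6$ it covers bounded times at which every atomic state disentangles. We have not excluded further times at which a special atomic state does so.

These results concern the ideal Hamiltonian (1.1), without damping, Stark shifts or counter-rotating terms. By (5.3), the stated purity requires timing accuracy $o(N^{(1-k)/2})$ in $\tau$. The four-photon optimum at $\tau\approx\pi N^3/32$ is therefore a limit of the model rather than a practical proposal. The six-photon cat at $\tau=2\pi/3$ has the advantage that its timing does not depend on the field amplitude.
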